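\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\distm}{\mathsf{dist}_{\times}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\coef}{\operatorname{coef}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{When All Related Questions Have the Same Answer:\\ Tight Hardness for Bilu--Linial Stable Instances}
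\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of an optimization problem is $\gamma$-stable if it keeps the same unique optimum when its weights are multiplied by arbitrary factors in $[1,\gamma]$. For \textsc{Max Independent Set} on $n$-vertex graphs, $\Omega(n)$-stable instances are known to be easy. The best lower bound was $n^{1/2-\eps}$, under the planted clique conjecture.

We close this gap under a worst-case assumption. Unless $\mathsf{NP}$ has randomized quasi-polynomial-time algorithms, \textsc{Max Independent Set}, \textsc{Max Clique}, and \textsc{Min Vertex Cover} cannot be solved in polynomial time on unweighted $n^{1-o(1)}$-stable instances. This follows from a unique-solution version of H{\aa}stad's clique theorem: it is hard to find an independent set $I$ even if every other vertex has $n^{1-o(1)}$ neighbors in $I$, and every independent set disjoint from $I$ has size $n^{o(1)}$.

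The same exponent holds for weighted vertex deletion to any infinite hereditary class of bounded clique number. For weighted \textsc{Min Dominating Set} we show that the exponent is $1/2$, the upper bound being an $O(\sqrt n\log^2 n)$-certified algorithm. In the language of Bonnet's \textsc{Sidestep} framework, the hardness radii of these problems under rescaling of the weights are already attained on stable instances.
\end{abstract}

\section{Introduction}\label{sec:intro}

There are two ways in which the neighbors of a hard question may help. We may be allowed to answer one of them instead. Or we may be promised that they all have the same answer, and hope that such a conspicuous answer is easy to spot. The first kind of help is at least as demanding to exploit as the second, since answering a neighbor settles the original question under the promise. We show that, for several central graph problems, the two become useful at essentially the same distance.

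\medskip
\textbf{\textsc{Sidestep} and \textsc{Stable}.}
Let $\Pi$ be a problem, $\dist$ a proximity measure on its inputs, and $d$ a function of the input size. Bonnet~\cite{Bonnet} defines $\textsc{Sidestep}(\Pi,\dist,d)$ as the task of returning, on input $I$, an input $J$ with $\dist(I,J)\le d(|I|)$ together with a correct solution for $J$. The \emph{hardness radius} is, informally, the largest $d$ for which this task is hard. He determines several radii for decision problems on graphs. He asks about optimization variants, and whether the radii of broad classes of problems have common explanations. We study the following restriction.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
$\textsc{Stable}(\Pi,\dist,d)$\\
\textbf{Input:} An input $I$ of $\Pi$ such that all inputs within distance $d(|I|)$ of $I$ have the same unique solution.\\
\textbf{Output:} This solution.}}
\end{center}

Nothing is required when the promise fails. Every algorithm for \textsc{Sidestep} solves \textsc{Stable}. We therefore prove lower bounds for \textsc{Stable} and upper bounds for \textsc{Sidestep}.

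\medskip
\textbf{Considered distance.}
Our inputs are $n$-vertex graphs with positive integer vertex weights, written in unary. For two weightings of the same graph, we set
\[
\distm\big((G,w),(G,w')\big):=\max_v\frac{w'(v)}{w(v)}\Big/\min_v\frac{w'(v)}{w(v)}.
\]
Inputs with different graphs are at infinite distance. For this measure, the inputs of \textsc{Stable} at radius $\gamma$ are the \emph{$\gamma$-stable instances} of Bilu and Linial~\cite{BL}. The algorithms for \textsc{Sidestep} are the \emph{$\gamma$-certified algorithms} of Makarychev and Makarychev~\cite{MM}.

\medskip
\textbf{Hardness.}
We call a task \emph{quasi-$\mathsf{NP}$-hard} if a randomized quasi-polynomial-time algorithm for it implies $\mathsf{NP}\subseteq\mathsf{RTIME}(2^{\log^{O(1)}n})$.

\subsection{Related concepts}

\textbf{Algorithms for stable instances.}
Stability can help a great deal. For example, \textsc{Max Cut} can be solved exactly on instances that are stable under rescaling the edge weights by a factor $O(\sqrt{\log n}\log\log n)$~\cite{MMV}. The work closest to ours is by Angelidakis, Awasthi, Blum, Chatziafratis, and Dan~\cite{AABCD}. They solve stable instances of \textsc{Max Independent Set} in several graph classes. In general graphs, they solve $\eps n$-stable instances for every fixed $\eps>0$.

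\medskip
\textbf{Planted problems.}
The same authors rule out polynomial-time algorithms for $n^{1/2-\eps}$-stable instances under the planted clique conjecture. To our knowledge, this was the best lower bound. Cliques planted in $\mathcal G(n,1/2)$ become easy to find at size about $\sqrt n$, so this approach leaves the range from $\sqrt n$ to $n$ open.

\medskip
\textbf{Robust algorithms.}
An algorithm is \emph{robust} if, on every input, it either finds the optimum or correctly reports that the input is not stable. Robust algorithms for $n^{1-\eps}$-stable \textsc{Min Vertex Cover} do not exist unless $\mathsf P=\mathsf{NP}$~\cite{AMM}. This concerns the difficulty of checking the promise. It does not exclude an algorithm that solves all the stable instances.

\medskip
\textbf{Approximation and strong PCPs.}
\textsc{Max Independent Set} is hard to approximate within $n^{1-\eps}$~\cite{Hastad,Zuckerman07}. Under quasi-polynomial reductions, Khot~\cite{Khot} obtained the factor $n/2^{(\log n)^{1-c}}$. These results give no stability guarantee. Friggstad, Khodamoradi, and Salavatipour~\cite{FKS} and Paradise~\cite{Paradise} developed PCPs for that purpose, which reject a proof in proportion to its distance from the correct one. They yield hardness for Euclidean $k$-means at stability $1+\eps_0$, for a small constant $\eps_0$.

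\subsection{Our results}

Say that an $n$-vertex graph $G$ \emph{$\eps$-hides} an independent set $I$ if
\[
\alpha(G-I)\le n^{\eps}
\qquad\text{and}\qquad
|N(v)\cap I|\ge n^{1-\eps}\ \text{ for every }v\notin I.
\]
Our main result is a worst-case counterpart of the planted clique conjecture, in which the hidden set has almost linear size.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ for which the following task is quasi-$\mathsf{NP}$-hard: given an $n$-vertex graph that $(\log n)^{-c}$-hides an independent set $I$, find $I$.
\end{theorem}

It determines the stability threshold of three classical problems up to a factor $n^{o(1)}$.

\begin{theorem}\label{thm:is}
There is a constant $c'>0$ such that \textsc{Max Independent Set}, \textsc{Max Clique}, and \textsc{Min Vertex Cover} are quasi-$\mathsf{NP}$-hard on unweighted $n/2^{(\log n)^{1-c'}}$-stable instances.
\end{theorem}

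The same graphs account for the radii of many other problems. For a hereditary class $\cC$, let $\Pi_\cC$ be the problem of finding a heaviest vertex set inducing a graph of $\cC$. This is equivalent, stability included, to finding a lightest set whose deletion leaves a graph of $\cC$. The next theorem covers \textsc{Feedback Vertex Set}, \textsc{Odd Cycle Transversal}, and \textsc{Planar Vertex Deletion}.

\begin{theorem}\label{thm:her}
Let $\cC$ be an infinite hereditary class of bounded clique number or of bounded independence number. For every $\beta>0$, $\textsc{Stable}(\Pi_\cC,\distm,n^{1-\beta})$ is quasi-$\mathsf{NP}$-hard. If $\cC$ can be recognized in polynomial time, then $\textsc{Sidestep}(\Pi_\cC,\distm,n)$ is in $\mathsf{FP}$.
\end{theorem}

Domination has a smaller radius, and Theorem~\ref{thm:main} is tight for it as well.

\begin{theorem}\label{thm:ds}
Let $\Pi$ be \textsc{Min Dominating Set}. For every $\beta>0$, $\textsc{Stable}(\Pi,\distm,n^{1/2-\beta})$ is quasi-$\mathsf{NP}$-hard. For some $\gamma=O(\sqrt n\log^2n)$, $\textsc{Sidestep}(\Pi,\distm,\gamma)$ is in $\mathsf{FP}$.
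\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{lccc}
\hline
Problem & \textsc{Sidestep} easy at & \textsc{Stable} hard at & Statement\\
\hline
\textsc{Independent Set}, \textsc{Clique}, \textsc{Vertex Cover} & $n$ & $n^{1-o(1)}$ & Theorems~\ref{thm:is}, \ref{thm:her}\\
$\Pi_\cC$ & $n$ & $n^{1-o(1)}$ & Theorem~\ref{thm:her}\\
\textsc{Dominating Set} & $O(\sqrt n\log^2n)$ & $n^{1/2-o(1)}$ & Theorem~\ref{thm:ds}\\
\hline
\end{tabular}
\caption{Radii under $\distm$.}
\end{table}

As in the reduction of Feige et al.~\cite{FGLSS}, our vertices are the possible answers to the questions of a verifier, and edges join contradictory answers. Ordinary soundness is not enough. The correct proof must be accepted, and yet \emph{every} proof, however close to it, must almost never get a \emph{wrong} answer accepted. Independent repetition does not amplify this property: a proof can cheat in one repetition and be truthful in all the others.

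We make the correct answers low-degree polynomials in the random string, and repeat the test along a random curve. An answer that is wrong once is then wrong in at least half of the repetitions. The price is that the length of the answers gets multiplied by their degree. The basic test must thus have an error small enough to pay for this. We obtain it from a linear relaxation of high degree, whose false solutions are exposed by questions of much lower degree (Lemma~\ref{lem:rank}).

Several ingredients come from earlier work. We use curves as in~\cite{ALMSS}, a variant of the sum-check protocol~\cite{LFKN}, and random sampling of the verifier's strings as in~\cite{Zuckerman96}. Comparing a few answers against many tables is the idea behind the query-efficient tests of~\cite{ST,Khot}. Hadamard tables over a subfield were combined with low-degree testing by Khot and Safra~\cite{KSafra}. Lemma~\ref{lem:rank} is akin to the low-rank arguments of Khot and Saket~\cite{KSaket}.

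\subsection{Open questions and potential future work}

Our reduction takes quasi-polynomial time, so we do not obtain $\mathsf{NP}$-hardness.

\begin{question}
Does a polynomial-time algorithm for $n^{1-\beta}$-stable \textsc{Max Independent Set} imply $\mathsf{NP}=\mathsf{RP}$?
\end{question}

The problem originally considered by Bilu and Linial is not covered by our results.

\begin{question}
Is \textsc{Max Cut} quasi-$\mathsf{NP}$-hard on $\gamma$-stable instances for every constant $\gamma$?
\end{question}

\begin{question}
Does Theorem~\ref{thm:her} hold for every infinite hereditary class that excludes some graph, for instance for perfect graphs?
\end{question}

\section{Notation and tools}\label{sec:prelim}

We write $[i,j]=\{i,\dots,j\}$ and $[j]=[1,j]$. The independence number of $G$ is $\alpha(G)$, and $N(v)$ and $N[v]$ are the open and closed neighborhoods of $v$. For a tuple $X$ and a set $S$ of indices, $X^S:=\prod_{i\in S}X_i$. Degrees of polynomials are total degrees. We freely use the Schwartz--Zippel lemma: a nonzero polynomial of degree $d$ over a finite field $\K$ vanishes on at most a $d/|\K|$ fraction of the points.

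The following is immediate from the definition of $\distm$.

\begin{observation}\label{obs:stable}
Let $S$ be a feasible set of a maximization problem. If $w(S\setminus O)>\gamma\, w(O\setminus S)$ for every feasible $O\ne S$, then the instance is $\gamma$-stable with optimum $S$. For a minimization problem, the same holds with $w(O\setminus S)>\gamma\, w(S\setminus O)$.
\end{observation}

\begin{observation}\label{obs:tail}
Consider $q$ events that are $t$-wise independent, with $t\le q/4$, each of probability at most $\rho$. The probability that at least $q/2$ of them occur is at most $(4\rho)^t$.
\end{observation}
\begin{proof}
Apply Markov's inequality to the number of $t$-sets of events that all occur. This gives the bound $\binom qt\rho^t/\binom{\lceil q/2\rceil}{t}\le(4\rho)^t$.
\end{proof}

We need a weak form of the line-versus-point test of Arora and Sudan; see also~\cite{HKSS}. A \emph{line table of degree $d$} assigns to each line $\ell$ of $\K^N$ a polynomial function $B_\ell:\ell\to\K$ of degree at most $d$.

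\begin{theorem}[\cite{AS}]\label{thm:AS}
There is a constant $c_0\ge1$ with the following property. Let $N,d\ge2$, $0<\delta\le1/2$, and $|\K|\ge(Nd/\delta)^{c_0}$. Suppose that $A:\K^N\to\K$ and a line table of degree $d$ satisfy $B_\ell(p)=A(p)$ with probability at least $\delta$, for a uniform line $\ell$ and a uniform $p\in\ell$. Then some polynomial of degree at most $d$ agrees with $A$ on at least a $\delta^{c_0}$ fraction of $\K^N$.
\end{theorem}

The list version is standard. We include its short derivation.

\begin{lemma}\label{lem:list}
There is an integer constant $c_1$ with the following property. Let $N,d\ge2$, $0<\delta\le1/2$, and $|\K|\ge(Nd/\delta)^{c_1}$. For every $A:\K^N\to\K$ and every line table of degree $d$, there is a list of at most $\delta^{-c_1}$ polynomials of degree at most $d$ such that the following holds with probability at least $1-2\delta$ over uniform $p,v\in\K^N$. The set $\ell=p+\K v$ is a line, and if $B_\ell(p)=A(p)$, then $B_\ell$ is the restriction of a member of the list.
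\end{lemma}
\begin{proof}
Set $\eta:=\delta^{c_0}/2$, and take $c_1$ large enough. List all the polynomials of degree at most $d$ that agree with $A$ on at least an $\eta$ fraction of the points. Any $s:=\lceil2/\eta\rceil$ of these agreement sets would cover a fraction at least $s\eta-\binom s2d/|\K|>1$. So the list has fewer than $s$ members.

Call $p$ \emph{explained} if some member agrees with $A$ at $p$. Let $A'(p):=p_1^{d+1}$ on explained points, and $A'(p):=A(p)$ elsewhere. Suppose that, with probability at least $\delta$, the point $p$ is unexplained and $B_\ell(p)=A(p)$. By Theorem~\ref{thm:AS}, some $Q$ of degree at most $d$ agrees with $A'$ on a $2\eta$ fraction of the points. Explained points contribute at most $(d+1)/|\K|\le\eta$ to this fraction. Hence $Q$ is in the list and agrees with $A$ at an unexplained point, a contradiction.

Finally, if $B_\ell$ is not the restriction of a member, it agrees with $A$ on at most $sd$ explained points of $\ell$. This event and the event $v=0$ have total probability at most $(sd+1)/|\K|\le\delta$.
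\end{proof}

\section{Hiding an independent set}\label{sec:main}

We prove Theorem~\ref{thm:main}. Valiant and Vazirani~\cite{VV} give a randomized polynomial-time procedure that adds constraints to a satisfiable circuit so that, with inverse polynomial probability, exactly one satisfying assignment remains. It is thus enough to find the satisfying assignment of a circuit that has exactly one. Indeed, we can stop any run that exceeds its time bound, and check the output.

Introduce a variable for every input and every gate. We get a set $\Phi$ of integer polynomials of degree at most $2$ in $x_1,\dots,x_\nu$, which contains every $x_i^2-x_i$. Over every field, $\Phi$ has exactly one common zero, namely a point $x^*\in\{0,1\}^\nu$. Our goal is to find $x^*$, and we assume that $\nu$ is large. The point $x^*$ is used in the analysis only.

\medskip
\textbf{Parameters.}
We set
\begin{gather*}
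L:=\lceil\log_2(\nu+1)\rceil,\qquad r:=L^2+2,\qquad m:=2rL,\qquad N:=m+rL+rm,\\
d:=4m,\qquad D:=d+1,\qquad a:=D^3,\qquad b:=LD^2,\qquad t:=LD+1,\qquad T:=L^2D^3.
\end{gather*}
These choices ensure that
\begin{equation}\label{eq:param}
a(r-2)=b(t-1)=T\qquad\text{and}\qquad a(L+1)+(b+Dt)D\le5T/L.
\end{equation}
Further, let
\begin{gather*}
k:=\big(1+((r+1)^2+1)(m+1)\big)(1+N+N^2),\qquad \kappa:=10c_1kT,\\
B:=2\kappa N+k\kappa^2D^2,\qquad U:=2LB,
\end{gather*}
and let $q$ be a prime in $[4DU,8DU]$. All these numbers are $L^{O(1)}$. Let $\F$ be the field with $q$ elements and $\K$ its extension of degree $\kappa$. The letter $\sigma$ ranges over the $\kappa$ automorphisms of $\K$, and $\Tr=\sum_\sigma\sigma$ is the trace from $\K$ to $\F$. Both act coordinatewise on vectors and coefficientwise on polynomials.

\subsection{A linear relaxation}

Let $\cP_j$ be the space of polynomials of degree at most $j$ in $\F[x_1,\dots,x_\nu]$. There are at most $(\nu+1)^{2r}\le2^m$ monomials of degree at most $2r$. Give each such monomial $M$ its own set $S(M)\subseteq[m]$. A vector $y=(y_S)_{S\subseteq[m]}$ then defines a linear map on $\cP_{2r}$ by $y(M):=y_{S(M)}$. We extend it linearly to polynomials with coefficients in $\K$.

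Call $y\in\F^{2^m}$ a \emph{pseudo-solution} if its unused coordinates are zero, and $y(gh)=0$ for all $g\in\Phi$ and $h\in\cP_{2r-2}$. Let $\cA$ be the affine space of pseudo-solutions with $y(1)=1$, and $\cZ$ the linear space of those with $y(1)=0$. Evaluation at $x^*$ gives an element $y^*\in\cA$, so $\cA=y^*+\cZ$. We denote by $\cZ_\K$ the $\K$-span of $\cZ$.

\begin{lemma}\label{lem:rank}
For every nonzero $e\in\cZ_\K$, the matrix $(e(MM'))$ has rank at least $r$, where $M$ ranges over the monomials of degree at most $1$, and $M'$ over those of degree at most $2r-1$.
\end{lemma}
\begin{proof}
Substituting $1-x_i$ for some variables $x_i$ preserves degrees, the rank, and the polynomials $x_i^2-x_i$. So we assume that $x^*=0$. The value of $e$ on a monomial depends only on the set of variables that occur in it. Let $S$ be inclusion-wise minimal with $e(x^S)\ne0$. It is nonempty, as $e(1)=0$. The submatrix $(e(x_ix^{S\setminus\{j\}}))_{i,j\in S}$ is diagonal with nonzero diagonal, so the rank is at least $|S|$.

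Suppose that the rank is less than $r$. Then $|S|<r$. Moreover, there is a set $J$ of fewer than $r$ indices whose rows span the rows of all the variables. That is, there are linear forms $l_i$ in $(x_j)_{j\in J}$ with $e((x_i-l_i)h)=0$ for all $h\in\cP_{2r-1}$.

For $u\in\{0,1\}^J$, let $1_u$ be the product over $j\in J$ of $x_j$ if $u_j=1$, and of $1-x_j$ otherwise. These polynomials sum to $1$, so we can fix $u$ with $e(1_ux^S)\ne0$. For $j\in J$, the polynomial $(x_j-u_j)1_u$ is a multiple of $x_j^2-x_j$. Hence, for $h\in\cP_{r-1}$,
\[
e(1_ux_ih)=e(1_ul_ih)=l_i(u)\,e(1_uh).
\]
Set $x':=(l_i(u))_{i\in[\nu]}$. By induction on the degree, $e(1_ug)=g(x')e(1_u)$ for every $g\in\cP_r$. Taking $g=x^S$ shows that $e(1_u)\ne0$ and $x'\ne0$. Taking $g\in\Phi$ then shows that $x'$ is a second common zero of $\Phi$, a contradiction.
\end{proof}

\subsection{Points and planes}

We now encode $y$ by a short list of low-degree polynomials. Give each $M\in\{1,x_1,\dots,x_\nu\}$ its own set $S'(M)\subseteq[L]$. For tuples $P$ of length $L$ and $R$ of length $m$, define
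\[
\hat\phi(P):=\sum_{\deg M\le1}P^{S'(M)}M,
\qquad
\hat h(R):=\sum_{\deg M\le2r-1}R^{S(M)}M.
\]
As $P$ and $R$ range over the Boolean tuples, these polynomials span $\cP_1$ and $\cP_{2r-1}$, respectively.

We use $N$ new variables, in two blocks. The first block consists of an $m$-tuple $X$ and of $L$-tuples $P_1,\dots,P_r$. The second consists of $m$-tuples $R_1,\dots,R_r$. By convention, $\hat\phi(P_0)=\hat h(R_0)=1$. Choose linear forms $(c_S)_{S\subseteq[m]}$ over $\F$ whose common kernel is $\cZ$. The \emph{outputs} of $y\in\K^{2^m}$ are the polynomials
\[
g_{ij}:=y\big(\hat\phi(P_i)\hat h(R_j)\big)\quad(i,j\in[0,r]),
\qquad
g_*:=\sum_S c_S(y)R_1^S.
\]
Each output $g$ has the form $\sum_SA_{g,S}\,y_S$. Here $A_{g,S}$ is a polynomial over $\F$ of degree at most $L+m$ that depends neither on $y$ nor on $X$. Set $f_0:=\sum_Sy_SX^S$ and, for each output $g$,
\begin{equation}\label{eq:chain}
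f_{g,0}:=f_0\cdot\sum_SA_{g,S}X^{[m]\setminus S},
\qquad
f_{g,i}:=\partial_{X_i}f_{g,i-1}-X_i\,\partial_{X_i}^2f_{g,i-1}\quad(i\in[m]).
\end{equation}
On a polynomial of degree at most $2$ in $X_i$, the second operation extracts the coefficient of $X_i$. So $f_{g,m}$ is the coefficient of $X_1\cdots X_m$ in $f_{g,0}$, which is $g$.

Let $f^y$ be the vector that lists $f_0$, all the $f_{g,i}$, and all their partial derivatives of orders $1$ and $2$. It has $k$ entries, each of degree at most $d$, and it is linear in $y$. The vectors $f^e$ with $e\in\cZ_\K$ are called \emph{codewords}. The derivatives allow us to recognize codewords on a random line.

\begin{lemma}\label{lem:code}
Let $Q$ be a vector of $k$ polynomials over $\K$ of degree at most $d$ that is not a codeword. For uniform $p,v\in\K^N$, the probability that $Q$ coincides on $p+\K v$ with some codeword is at most $2d/|\K|$.
\end{lemma}
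\begin{proof}
Codewords satisfy two kinds of identities.
\begin{enumerate}
\item[(i)] If $Q_o$ is an entry of order $0$ or $1$, and $Q_{o,j}$ is the entry meant to be its derivative in the $j$-th variable, then $Q_{o,j}=\partial_jQ_o$.
\item[(ii)] The relations~\eqref{eq:chain} hold, with each derivative replaced by the corresponding entry. The entries for $f_{g_*,m}$, for $\partial_{X_i}^2f_0$, and for the first derivatives of $f_0$ in the variables outside $X$, are zero.
\end{enumerate}
Conversely, these identities characterize codewords. As the characteristic exceeds $d$, they force the first entry to be a multilinear polynomial in $X$ alone. Let $e$ be its coefficient vector. All the other entries are then those of $f^e$, and $g_*=0$ gives $e\in\cZ_\K$.

So $Q$ violates an identity. If it is of kind (ii), the difference of the two sides is a nonzero polynomial of degree at most $2d$. It vanishes at $p$ whenever $Q$ agrees with a codeword at $p$. If it is of kind (i), then $\sum_jv_j(\partial_jQ_o-Q_{o,j})(p)$ is a nonzero polynomial in $(p,v)$ of degree at most $d+1$. It vanishes whenever $Q$ coincides with a codeword on $p+\K v$, as one sees by differentiating $Q_o(p+\tau v)$ at $\tau=0$.
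\end{proof}

Write a \emph{point} $p\in\K^N$ as $(p',p'')$, according to the two blocks. The \emph{label} of $y\in\F^{2^m}$ at $p$ is
\[
\lab_p(y):=\big(f^y(p',\sigma p'')\big)_\sigma\in\K^{k\kappa}.
\]
A vector of $\K^{k\kappa}$ is \emph{singular} if, for every $\sigma$, its entries for the outputs $g_{ij}$ with $i,j\in[r]$ form a singular matrix.

The \emph{plane} through $p$ with direction $v=(v',v'')$ is the set $\pi=(p'+\K v')\times(p''+\K v'')$. We allow $v'=0$ or $v''=0$. A random plane through $p$ is obtained from a uniform $v$. If $p$ is uniform too, then conditionally on $\pi$, it is uniform in $\pi$.

\begin{lemma}\label{lem:agree}
Let $A$ map each point to a singular vector. For some of the planes $\pi$, let $e_\pi\in\cZ$ be given, whose labels are not all zero on $\pi$. For a uniform point $p$ and a random plane $\pi$ through it,
\[
\Pr\big[e_\pi\text{ is given and }\lab_p(e_\pi)=A(p)\big]\le q^{-2T}.
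\]
\end{lemma}
\begin{proof}
Parametrize $\pi$ by $(\tau',\tau'')\in\K^2$. Each entry of the label is a polynomial of degree at most $d$ in $(\tau',\sigma\tau'')$, for some $\sigma$. Hence $\lab_p(e_\pi)=0$ has probability at most $d/|\K|$.

Now fix $\sigma$. We bound the probability that the $\sigma$-components of $\lab_p(e_\pi)$ and $A(p)$ are equal and nonzero. The map $(p',p'')\mapsto(p',\sigma p'')$ permutes the points and the planes, and preserves their joint distribution. We may therefore assume that $\sigma$ is the identity.

The line $\ell=p+\K v$ determines $\pi$, as the product of its two projections. So the restrictions of $f^{e_\pi}$ to these lines define $k$ line tables; we use zero where $e_\pi$ is not given. Apply Lemma~\ref{lem:list} with $\delta:=q^{-3T}$ to each table and the corresponding entry of $A$. Outside an event of probability $2k\delta$, agreement at $p$ implies that $f^{e_\pi}$ coincides on $\ell$ with one of at most $\delta^{-c_1k}$ fixed vectors $Q$.

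Consider one such $Q$. It is not zero in the event under study. If it is not a codeword, Lemma~\ref{lem:code} bounds its contribution by $2d/|\K|$. Otherwise $Q=f^e$ with $e\ne0$. By Lemma~\ref{lem:rank} and the spanning property of $\hat\phi$ and $\hat h$, the polynomial $\det(g_{ij})_{i,j\in[r]}$ associated with $e$ is nonzero. It vanishes at $p$ because $A(p)$ is singular, and this has probability at most $rd/|\K|$.

Summing over $\sigma$, we obtain at most
\[
\frac d{|\K|}+2k\kappa\delta+\frac{\kappa rd\,\delta^{-c_1k}}{|\K|}.
\]
Since $|\K|=q^{10c_1kT}$ and $q\ge\max(2k\kappa,\kappa rd)$, each of the three terms is at most $q^{1-3T}$.
\end{proof}

\subsection{The basic test}

From now on, a \emph{form} is an $\F$-linear map from $\F^{2^m}$ to $\F$. For a plane $\pi$, let $\cV_\pi$ be the span of the forms $y\mapsto\lambda(\lab_p(y))$, where $p\in\pi$ and $\lambda:\K^{k\kappa}\to\F$ is $\F$-linear. Let $\Psi:=\bigcup_\pi\cV_\pi$.

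Suppose that $\pi$ is given by $p$ and $v$. Let $\coef_{p,v}(y)\in\K^{k\kappa D^2}$ list, for all $\sigma$, the coefficients of
\[
f^y(p'+\tau'v',\ \sigma p''+\tau''\sigma v'')
\]
as a vector of polynomials in $(\tau',\tau'')$. This list is zero exactly when all the labels of $y$ on $\pi$ are zero. Hence, composing $\coef_{p,v}$ with a uniform $\F$-linear map to $\F$ gives a uniform element of $\cV_\pi$. In particular, $|\Psi|\le q^B$.

For a point $p$, with coordinates $X,P_1,\dots,P_r,R_1,\dots,R_r$, define the $\F$-spaces
\[
W_p:=\Big\{\sum_{i=0}^r\Tr\big(u_i\hat\phi(P_i)\big):u\in\K^{r+1}\Big\}\subseteq\cP_1,
\qquad
H_p:=\Big\{\sum_{j=0}^r\Tr\big(u_j\hat h(R_j)\big):u\in\K^{r+1}\Big\}\subseteq\cP_{2r-1}.
\]
Both contain the constant $1$.

\begin{observation}\label{obs:trace}
For $\phi\in W_p$ and $h\in H_p$, the form $y\mapsto y(\phi h)$ lies in $\cV_\pi$ for every plane $\pi$ through $p$. If $e\in\cZ$ and $\lab_p(e)$ is not singular, then $(\phi,h)\mapsto e(\phi h)$ has rank at least $r$ on $W_p\times H_p$.
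\end{observation}
\begin{proof}
As $y$ has its coordinates in $\F$, for all $u,u'\in\K$ we have
\[
y\Big(\Tr\big(u\hat\phi(P_i)\big)\Tr\big(u'\hat h(R_j)\big)\Big)=\sum_\sigma\Tr\big(u\,\sigma(u')\,g_{ij}(p',\sigma p'')\big).
\]
This is an $\F$-linear function of $\lab_p(y)$, which proves the first statement. Expanding in a basis of $\K$ over $\F$ shows that $\hat\phi(P_i)$ lies in the $\K$-span of $W_p$, and that $\hat h(\sigma R_j)=\sigma\hat h(R_j)$ lies in that of $H_p$. The second statement follows, since extending the field does not change the rank.
\end{proof}

\textbf{Questions.}
The test makes the following independent choices.
\begin{itemize}
\item A uniform point $p$.
\item Uniform $\phi_1,\dots,\phi_a\in W_p$, each given by a uniform $u\in\K^{r+1}$.
\item Forms $\theta_i=\lambda_i\circ\lab_p$ for $i\in[b]$, where the $\lambda_i$ are uniform $\F$-linear maps to $\F$.
\item Polynomials $v(s)$ and $\lambda(s)$ of degree less than $t$ in one variable $s$. The coefficients of $v$ are uniform in $\K^N$. Those of $\lambda$ are uniform $\F$-linear maps from $\K^{k\kappa D^2}$ to $\F$.
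\end{itemize}
We write all these choices in coordinates over $\F$, as one uniform vector $\omega$, the \emph{seed}.

For $s\in\F$, let $\pi_s$ be the plane through $p$ with direction $v(s)$, and let $\psi_s:=\lambda(s)\circ\coef_{p,v(s)}$. Given $p$, the pairs $(\pi_s,\psi_s)$ are $t$-wise independent. Each consists of a random plane $\pi$ through $p$ and a uniform element of $\cV_\pi$. Since every $\sigma$ is $\F$-linear, expanding in $s$ gives
\[
\psi_s=\sum_{0\le i<Dt}\psi^{(i)}s^i
\]
for some forms $\psi^{(i)}$. The \emph{questions} of $\omega$ are the $a$ forms $y\mapsto y(\phi_i)$, the $b$ forms $\theta_i$, and the $Dt$ forms $\psi^{(i)}$.

\medskip
\textbf{Answers.}
An \emph{answer} is a vector $z\in\F^{a+b+Dt}$, with one entry per question; we denote the entries of the three kinds by $z_i,z'_i,z''_i$. It defines a linear system $\Sigma(\omega,z)$ in the unknown $y\in\cA$:
\begin{align}
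&y(\phi_i)=z_i,\qquad y\big((\phi_i-z_i)h\big)=0\ \text{ for all }h\in H_p,\qquad\theta_j(y)=z'_j &&(i\in[a],\ j\in[b]),\label{eq:central}\\
&\psi^{(i)}(y)=z''_i &&(0\le i<Dt).\label{eq:outer}
\end{align}
The \emph{correct} answer lists the values of the questions on $y^*$. All other answers are \emph{wrong}. Since $y^*$ is an evaluation map, it solves the system of the correct answer.

\begin{observation}\label{obs:degree}
As functions of $\omega$, the first $a$ entries of the correct answer are polynomials over $\F$ of degree at most $L+1$. The other entries are polynomials of degree at most $D$.
\end{observation}
\begin{proof}
Multiplication in $\K$ is $\F$-bilinear, and the automorphisms are $\F$-linear. The polynomial $\hat\phi$ has degree at most $L$ in $P$, and the entries of $f^{y^*}$ have degree at most $d$. The random linear combination adds one to the degree.
\end{proof}

\textbf{Error tables.}
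An \emph{error table} is a map $E:\Psi\to\F$ such that $E(u\psi)=uE(\psi)$ for all $u\in\F$, and $E(\psi)$ depends only on the restriction of $\psi$ to $\cZ$. It records how a purported proof differs from the correct one.

A linear system \emph{fixes} a form if it has a solution in $\cA$ and the form is constant on its solutions in $\cA$. The system \emph{fits} $E$ if it has a solution in $\cA$, and every $\psi\in\Psi$ that it fixes is fixed to the value $\psi(y^*)+E(\psi)$. If a system fits $E$, then so do its subsystems.

\begin{lemma}\label{lem:basic}
For every error table $E$, the probability over $\omega$ that $\Sigma(\omega,z)$ fits $E$ for some wrong answer $z$ is at most $q^{-T/2}/4$.
\end{lemma}
\begin{proof}
We first decode $E$ on each plane. Let $\cZ_\pi$ be the quotient of $\cZ$ by the subspace of vectors whose labels are all zero on $\pi$. The restrictions to $\cZ$ of the forms in $\cV_\pi$ make up the dual space of $\cZ_\pi$, and $E$ is well defined on this dual space.

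Let $\chi(u):=\exp(2\pi\mathrm i u/q)$ be the standard additive character of $\F$, and let $\eta$ be the Legendre symbol, with $\eta(0)=0$. For $F_1:=\chi\circ E$, $F_2:=\eta\circ E$, and $e\in\cZ_\pi$, write
\[
\widehat F_i(e):=\Ex_{\psi\in\cV_\pi}\big[F_i(\psi)\chi(-\psi(e))\big].
\]
Multiplying $\psi$ by a non-residue changes the sign of $F_2$, so $\widehat F_2(0)=0$. Set
\[
\mu_\pi(0):=0,\qquad \mu_\pi(e):=\tfrac12\big(|\widehat F_1(e)|^2+|\widehat F_2(e)|^2\big)\quad(e\ne0).
\]
By Parseval's identity, $\mu_\pi$ has total mass at most $1$. A \emph{draw at $p$} picks a random plane $\pi$ through $p$, and returns $e\in\cZ_\pi$ with probability $\mu_\pi(e)$. With the remaining probability, it fails.

Fix $p$, the $\phi_i$, and the $\theta_j$. For a choice $z^\circ\in\F^{a+b}$ of the first $a+b$ entries of the answer, let $C(z^\circ)$ be the set of $e\in\cZ$ such that $y^*+e$ solves~\eqref{eq:central}. By Observation~\ref{obs:trace}, the left-hand sides of these equations are in $\cV_\pi$ for every $\pi\ni p$. So $C(z^\circ)$ can be viewed as an affine subspace of $\cZ_\pi$, possibly empty. These subspaces are disjoint for distinct $z^\circ$, and $0\in C(z^\circ)$ if and only if $z^\circ$ is correct. Let $\rho(z^\circ)$ be the probability that a draw at $p$ returns an element of $C(z^\circ)$.

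\begin{claim}\label{clm:fourier}
With probability at least $1-(8\rho(z^\circ))^t$ over the rest of the seed, no wrong answer $z$ extending $z^\circ$ has a system that fits $E$.
\end{claim}
\noindent\textsc{Proof:}
We may assume that $C:=C(z^\circ)$ is nonempty. Pick $e_0\in C$, with $e_0=0$ if $z^\circ$ is correct. For $\pi\ni p$, let $V$ be the subspace of the forms in $\cV_\pi$ that are constant on $C$. Call $(\pi,\psi)$, with $\psi\in\cV_\pi$, \emph{bad} if
\[
E(\psi+\vartheta)=E(\psi)+\vartheta(e_0)\quad\text{for all }\vartheta\in V,
\]
and if, in the case where $z^\circ$ is correct, also $E(\psi)\ne0$.

Suppose that a wrong $z$ extends $z^\circ$ and that $\Sigma(\omega,z)$ fits $E$. This system fixes $\psi_s$ and all the forms of $V$, so the displayed condition holds for every $(\pi_s,\psi_s)$. If $z^\circ$ is correct, then some $z''_i$ is not. In that case $E(\psi_s)=\sum_i(z''_i-\psi^{(i)}(y^*))s^i$ is a nonzero polynomial in $s$ of degree less than $Dt\le q/2$. In both cases, at least $q/2$ of the pairs $(\pi_s,\psi_s)$ are bad.

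Let $F:=F_2$ if $z^\circ$ is correct, and $F:=F_1$ otherwise. For a bad pair, the inner average below has modulus $1$. Thus, for each $\pi$,
\[
\Pr_\psi\big[(\pi,\psi)\text{ is bad}\big]
\le\Ex_\psi\Big|\Ex_{\vartheta\in V}\big[F(\psi+\vartheta)\chi(-\vartheta(e_0))\big]\Big|^2
=\sum_{e\in C}|\widehat F(e)|^2\le2\mu_\pi(C).
\]
The equality holds because the inner average keeps exactly the frequencies in $C$. The last inequality holds because either $0\notin C$ or $\widehat F(0)=0$. Each $(\pi_s,\psi_s)$ is therefore bad with probability at most $2\rho(z^\circ)$, and we conclude by Observation~\ref{obs:tail}.\hfill$\Diamond$

\medskip
Make $t$ independent draws $e_1,\dots,e_t$ at $p$. Let $\mathcal E$ be the event that they all succeed and belong to a common $C(z^\circ)$. By disjointness, $\mathcal E$ has probability $\sum_{z^\circ}\rho(z^\circ)^t$. Now let $p$, the $\phi_i$, and the $\theta_j$ be random again. By Claim~\ref{clm:fourier}, the probability in the lemma is at most $8^t\Pr[\mathcal E]$. Given $p$, the draws are independent of the $\phi_i$ and the $\theta_j$. We distinguish three cases, according to the labels $\lab_p(e_1),\dots,\lab_p(e_t)$.

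\medskip
\textbf{Some label is not singular.}
Let $e$ be the corresponding draw. If $y^*+e$ solves~\eqref{eq:central}, then
\[
e(\phi_ih)=z_i\,e(h)+(z_i-\phi_i(x^*))\,h(x^*)\qquad\text{for all }h\in H_p.
\]
So the map $h\mapsto e(\phi_ih)$ lies in a space of dimension at most $2$ that does not depend on $\phi_i$ or $z^\circ$. By Observation~\ref{obs:trace}, this map is uniform in a space of dimension at least $r$. As the $\phi_i$ are independent, this case contributes at most $q^{-a(r-2)}=q^{-T}$.

\medskip
\textbf{The labels are affinely independent over $\F$.}
Under $\mathcal E$, each $\lambda_j$ takes the same value on all $t$ labels. This case contributes at most $q^{-b(t-1)}=q^{-T}$.

\medskip
\textbf{The labels are all singular, and affinely dependent.}
Let $A(p)$ be a singular vector that is most likely to be the label of a draw at $p$, and let $\varrho(p)$ be its probability. Some label lies in the affine span of the other ones, which has at most $q^t$ elements. So this case contributes at most $tq^t\,\Ex_p[\varrho(p)]$. Choose $e_\pi$ according to $\mu_\pi$ for every plane, and apply Lemma~\ref{lem:agree} to each outcome. This gives $\Ex_p[\varrho(p)]\le q^{-2T}$, so the contribution is at most $q^{2t-2T}\le q^{-T}$.

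\medskip
Altogether, the probability is at most $3\cdot8^tq^{-T}\le q^{-T/2}/4$.
\end{proof}

\subsection{The graph}

The error $q^{-T/2}$ is small compared with the inverse of the number of answers. We also need it to be small compared with $1/|\Psi|$, and we get there by repeating the test along a curve.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $n_0:=q^{UT/2}=q^{LBT}$. A \emph{curve} is a polynomial map $\zeta\mapsto\omega(\zeta)$, of degree less than $U$, from $\F$ to the space of seeds. When its coefficients are uniform, its $q$ values are uniform and $U$-wise independent.

A \emph{long answer} is a vector $z(\cdot)$ of $a+b+Dt$ univariate polynomials. The first $a$ have degree less than $(L+1)U$, and the others have degree less than $DU$. By~\eqref{eq:param}, there are at most $q^{5UT/L}=n_0^{10/L}$ long answers. The system of a curve and a long answer is the union of the systems $\Sigma(\omega(\zeta),z(\zeta))$ over all $\zeta\in\F$.

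By Observation~\ref{obs:degree}, every curve has a \emph{correct} long answer, which is correct at every $\zeta$. As $DU\le q/2$, every other long answer is wrong for at least $q/2$ values of $\zeta$. Lemma~\ref{lem:basic} and Observation~\ref{obs:tail} imply that, for every error table $E$ and a uniform curve,
\begin{equation}\label{eq:curve}
\Pr\big[\text{the system of some wrong long answer fits }E\big]\le\big(q^{-T/2}\big)^U=1/n_0.
\end{equation}

\textbf{Construction of $G$.}
Sample $n_0$ independent uniform curves. For each sample, create one vertex per long answer whose system has a solution in $\cA$. Make two vertices adjacent if the union of their systems has no solution in $\cA$. By Gaussian elimination, $G$ is built in time $2^{L^{O(1)}}$.

Let $I$ be the set of the $n_0$ correct long answers. It is independent, since $y^*$ solves all their systems. The number $n$ of vertices satisfies $n_0\le n\le n_0^{1+10/L}$. Two vertices of the same sample are adjacent, as they give different values to some question.

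\begin{claim}\label{clm:alpha}
With probability $1-o(1)$, $\alpha(G-I)<q^{B+1}$.
\end{claim}
\noindent\textsc{Proof:}
Let $J$ be an independent set of $G-I$. If the system of some vertex of $J$ fixes $\psi\in\Psi$ to the value $u$, set $E(\psi):=u-\psi(y^*)$. Set $E(\psi):=0$ for all the other forms. This is well defined, because $J$ is independent. Two forms with the same restriction to $\cZ$ differ by a constant on $\cA$. So a system fixes both or neither, and with the same error. Fixing a form also fixes its multiples. Hence $E$ is an error table, and the systems of all the vertices of $J$ fit $E$. These vertices are wrong long answers for distinct samples.

Let $s:=q^{B+1}$. For a fixed $E$, the probability that the event in~\eqref{eq:curve} holds for at least $s$ samples is at most $\binom{n_0}{s}n_0^{-s}\le1/s!\le2^{-s}$. There are at most $q^{q^B}$ error tables, and $q^{q^B}2^{-s}=(q/2^q)^{q^B}=o(1)$.\hfill$\Diamond$

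\begin{claim}\label{clm:degree}
With probability $1-o(1)$, every $\psi\in\Psi$ is fixed by the systems of at least $n_0/(2q^B)$ vertices of $I$. In that case, every vertex outside $I$ has at least this many neighbors in $I$.
\end{claim}
\noindent\textsc{Proof:}
Each $\psi\in\Psi$ equals the form $\psi_0$ of a uniform seed with probability at least $q^{-B}$. The seeds $\omega(0)$ of the samples are uniform and independent. By the Chernoff bound and the union bound, the first statement fails with probability at most $q^B\exp(-n_0q^{-B}/8)=o(1)$.

A vertex outside $I$ gives a wrong answer for some seed. Its system then fixes one of the forms $y\mapsto y(\phi_i)$, $\theta_j$, or $\psi_s$ to a value other than the one taken on $y^*$. This form is in $\Psi$, and the vertex is adjacent to every vertex of $I$ that fixes it.\hfill$\Diamond$

\medskip
\textbf{Correctness.}
Assume that the conclusions of both claims hold. Since $2q^B\le q^{B+1}\le n_0^{1/L}$, we have $\alpha(G-I)\le n^{1/L}$. Every vertex outside $I$ has at least $n_0^{1-1/L}\ge n^{1-11/L}$ neighbors in $I$. So $G$ $(11/L)$-hides $I$. As $\log n\le L^{O(1)}$, there is a constant $c>0$ such that $11/L\le(\log n)^{-c}$ for all large $L$.

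Suppose that an algorithm returns $I$. The union of the systems of $I$ fixes every form of $\Psi$ to its value on $y^*$. This includes $y\mapsto y(\phi)$ for all $p$ and $\phi\in W_p$. These $\phi$ span $\cP_1$, so Gaussian elimination yields $x_i^*=y^*(x_i)$ for every $i$. Finally, a running time that is quasi-polynomial in $n$ is quasi-polynomial in $\nu$.
\end{proof}

\section{\textsc{Independent Set}, Induced Subgraphs, and Domination}\label{sec:radii}

In the lower bounds of this section, $G$ is an $n$-vertex graph that $\eps$-hides $I$, where $\eps=(\log n)^{-c}$ is given by Theorem~\ref{thm:main} and $n$ is large.

\begin{proof}[Proof of Theorem~\ref{thm:is}]
Let $O\ne I$ be an independent set. If $O\not\subseteq I$, then $O$ avoids the neighbors of some vertex outside $I$. So $|I\setminus O|\ge n^{1-\eps}$, whereas $|O\setminus I|\le n^\eps$. If $O\subseteq I$, then $|I\setminus O|>0=|O\setminus I|$. By Observation~\ref{obs:stable}, $G$ is $\gamma$-stable with optimum $I$ for every $\gamma<n^{1-2\eps}$. This covers $\gamma=n/2^{(\log n)^{1-c/2}}$.

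The same inequalities apply to the clique $I$ of the complement of $G$, and to the vertex cover $V(G)\setminus I$ of $G$.
\end{proof}

For the problems $\Pi_\cC$, a few heavy universal vertices force the rest of a solution to have bounded degree.

\begin{proof}[Proof of Theorem~\ref{thm:her}]
\textbf{Hardness.}
By complementing, we may assume that $\cC$ has bounded clique number. By Ramsey's theorem, $\cC$ contains all the edgeless graphs. Let $F_{j,s}$ be the complete join of a $j$-clique and an independent set of size $s$. Take the largest $j\ge0$ such that $F_{j,s}\in\cC$ for all $s$, and fix $s$ with $F_{j+1,s}\notin\cC$.

Add to $G$ a set $Z$ of $j$ universal vertices of weight $n^2$, and give weight $1$ to the vertices of $G$. The set $S:=Z\cup I$ is feasible. Let $O$ be a feasible set with $O\not\subseteq S$. If $Z\not\subseteq O$, then $w(S\setminus O)\ge n^2$ and $w(O\setminus S)\le n$.

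If $Z\subseteq O$, then no vertex of $G[O\setminus Z]$ has $s$ pairwise non-adjacent neighbors in this graph. By Ramsey's theorem, its maximum degree is less than a constant $\Delta$ depending only on $\cC$. Therefore
\[
w(O\setminus S)\le\Delta\,\alpha(G-I)\le\Delta n^\eps
\qquad\text{and}\qquad
w(S\setminus O)\ge n^{1-\eps}-\Delta.
\]
The instance is thus $(n+j)^{1-\beta}$-stable with optimum $S$, from which we read off $I$.

\medskip
\textbf{Algorithm.}
Scan the vertices by non-increasing weight, and add each to $S$ if $S$ remains feasible. Let $O\not\subseteq S$ be feasible, and let $o$ be the first vertex of $O\setminus S$ in the scan. Since $o$ was rejected and $\cC$ is hereditary, some vertex of $S\setminus O$ was scanned before $o$. Hence $w(O\setminus S)\le n\,w(o)\le n\,w(S\setminus O)$. So $S$ is optimal once its weights are multiplied by $n$. We output this weighting together with $S$.
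\end{proof}

We finish with domination. The algorithm follows the local-improvement scheme of~\cite{MM}. The factor $\sqrt n$ comes from the classical fact, also used in~\cite{Bonnet}, that a graph with at most $n$ edges can be greedily colored with at most $\sqrt{2n}+1$ colors.

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
\textbf{Hardness.}
Turn $V(G)$ into a clique of vertices of weight $1$. For each edge of $G$, add a vertex of weight $n^2$ adjacent to its two endpoints. The resulting graph has $n'\le n^2$ vertices, and $S:=V(G)\setminus I$ dominates it. (We may assume that $S\neq\emptyset$.)

A dominating set $O$ that contains a heavy vertex has $w(O\setminus S)\ge n^2$ and $w(S\setminus O)\le n$. Any other dominating set is a vertex cover of $G$. By the proof of Theorem~\ref{thm:is}, the instance is $\gamma$-stable with optimum $S$ for every $\gamma<n^{1-2\eps}$. This covers $\gamma=(n')^{1/2-\beta}$.

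\medskip
\textbf{Algorithm.}
Let $\Gamma:=1+\ln(2n^2)$, and let $\gamma=O(\sqrt n\log^2n)$ be an integer with $\gamma\ge2\Gamma^2(\sqrt{2n}+1)$. We maintain a dominating set $S$, initially the whole vertex set. A vertex $u$ is \emph{private to} $s\in S$ if $N[u]\cap S=\{s\}$.

For each $s_0\in S$, set $S_0:=\{s\in S:w(s_0)/(2n)\le w(s)\le w(s_0)\}$. Solve the following linear program, with variables $x\in[0,1]^{S_0}$ and $y\in[0,1]^{V(G)\setminus S}$:
\[
\text{maximize }\ w\cdot x-\frac\gamma2\,w\cdot y
\quad\text{subject to}\quad
x_s\le\sum_{v\in N[u]\setminus S}y_v\ \text{ whenever $u$ is private to $s\in S_0$}.
\]

Suppose that some dominating set $O$ satisfies $w(S\setminus O)>\gamma\,w(O\setminus S)$. Let $s_0$ be a heaviest vertex of $S\setminus O$, so that $w(S_0\setminus O)\ge w(S\setminus O)/2$. The indicator vectors of $S_0\setminus O$ and $O\setminus S$ then form a feasible solution of positive value. Consequently, if no program has a positive optimum, then $S$ is optimal once the weights outside $S$ are multiplied by $\gamma$. In this case, we output this weighting together with $S$.

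Otherwise, let $(x,y)$ have positive value; we find a lighter dominating set. Sort $S_0$ as $s_1,s_2,\dots$ by non-increasing $x$-value. Set $W_i:=w(\{s_1,\dots,s_i\})$, and let $j$ maximize $x_{s_j}W_j$. Set $R:=\{s_1,\dots,s_j\}$ and $\theta:=x_{s_j}>0$. Since $w(S_0)\le2n^2W_1$,
\[
w\cdot x\le\theta\,w(R)\sum_i\frac{w(s_i)}{W_i}\le\Gamma\theta\,w(R).
\]
The vector $y/\theta$ fractionally dominates all the vertices private to members of $R$. The greedy algorithm for weighted set cover~\cite{Chvatal} thus finds a set $A$ that dominates them, with
\[
w(A)\le\frac{\Gamma\,w\cdot y}{\theta}<\frac{2\Gamma\,w\cdot x}{\gamma\theta}\le\frac{w(R)}{\sqrt{2n}+1}.
\]

Build an auxiliary graph on $R$ as follows. For every $u$ such that $N[u]\cap S\subseteq R$ and $|N[u]\cap S|\ge2$, join two vertices of $N[u]\cap S$. This graph has at most $n$ edges. Color it greedily, and let $R'$ be a heaviest color class. Then $w(R')\ge w(R)/(\sqrt{2n}+1)>w(A)$.

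If $N[u]\cap S\subseteq R'$, then $u$ is private to a member of $R'$, because $R'$ is independent in the auxiliary graph. So $A$ dominates $u$. Hence $(S\setminus R')\cup A$ is a dominating set lighter than $S$, and we repeat with this set. The weights are integers written in unary, so the number of iterations is polynomial.
\end{proof}

\end{document}
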